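\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\bv}[1]{\|#1\|_{\mathrm{BV}}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\bf\large The pseudo full likelihood estimator in a general shared frailty
model - a short proof of the large-sample theory}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Summary}
Gorfine, Zucker and Hsu estimate the parameters of a semiparametric shared
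frailty model by inserting a recursive Breslow-type hazard estimator into the
full likelihood scores. We give a short proof that their estimator is strongly
consistent and asymptotically normal, with a consistent sandwich variance
estimator. A discrete Gronwall inequality gives the convergence of the hazard
estimator. A single exact identity then gives the existence and uniqueness of
the root, its limit law, and the consistency of the variance estimator. No
condition on the frailty density near zero is needed, so log-normal and inverse
Gaussian frailties are covered. The proof also corrects a weight function in
the original variance formula.

\medskip
\noindent{\it Key words:} Adjoint equation; Clustered failure times; Frailty
model; Gronwall inequality; Sandwich estimator.

\section{Introduction}
A shared frailty model explains dependence among the failure times of a family
by an unobserved factor that multiplies the hazard of every member.
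Nonparametric maximum likelihood estimation for gamma frailties was developed
by Nielsen et al.\ (1992), among others. Its asymptotic theory is due to Murphy
(1994, 1995) and Parner (1998), and Zeng and Lin (2010) treat a much wider
class of models.

Gorfine, Zucker and Hsu (2005, 2006) proposed a different estimator, in which
the baseline hazard is computed in one pass through the failure times. It is
implemented by Monaco et al.\ (2018). We refer to the 2005 paper as GZH. The
proof given there, and the version in Zucker et al.\ (2008), build on Zucker
(2005) and are the only detailed proofs for this estimator that we know. For
consistency they solve a limiting integral equation, interpolate the hazard
estimator, prove equicontinuity, identify subsequential limits, and apply the
theorem of Foutz (1977). For normality they expand the hazard estimator with a
second order remainder, derive a martingale representation for it, and
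differentiate the recursion with respect to each parameter.

Our aim is to show that these steps can be avoided. The hazard estimators form
a Cauchy sequence, so no existence theorem or compactness argument in function
space is required. Everything else comes from one mean value identity for the
score. The identity has no remainder, and so we never need a rate, a limit law
or a formula for the derivative of the hazard estimator.

The tools are classical. The closest related work is Dabrowska (2006), who used
Gronwall inequalities to study the analogous recursive estimator of
Bagdonavi\v{c}ius and Nikulin (1999) for unclustered data. The series solution
of a Volterra equation is as in Gill and Johansen (1990), and the use of an
adjoint equation to find an influence function is standard (Bickel et al.,
1993). The approximation in Step~I of Section~6.4 is the Helly--Bray device
used by Gill (1989). The contraction in Claim~C is the usual proof of the
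inverse function theorem, on which Foutz's result rests.

Section 2 describes the estimator and Section 3 states the theorem. Section 4
shows by example why two details of the original statement have to be amended.
Section 5 contains some remarks, and the proof is in the Appendix.

\section{The Estimation Approach}
There are $n$ families, followed over $[0,\tau]$. We omit the family index $i$
where possible and write $\Pn$ for an average over families. Member $j$ of a
family has follow-up time $T_j\le\tau$, failure indicator $\delta_j$ and
covariate vector $Z_j\in\mathbb{R}^p$. Given the covariates and the frailty
$W$, the members fail independently with hazards
$W\lambda_0(t)e^{\beta^TZ_j}$. The frailty has density $f(w;\theta)$ on
$(0,\infty)$. Put $\gamma=(\beta^T,\theta)^T$ and $\zeta=(\gamma,\Lambda)$,
where $\Lambda$ is a candidate for the cumulative baseline hazard. The true
value is $\zeta^\circ=(\gamma^\circ,\Lambda^\circ)$. Time integrals without
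limits are over $(0,\tau]$, and $\partial_\gamma$ is taken with $\Lambda$ held
fixed.

Let $Y_j(t)=I(T_j\ge t)$, $N_j(t)=\delta_jI(T_j\le t)$, $N=\sum_jN_j$,
$\bar N=\Pn N$, and
$$
R(t)=\sum_jY_j(t)e^{\beta^TZ_j},\qquad
H(t)=\int_0^tR\,d\Lambda=\sum_je^{\beta^TZ_j}\Lambda(T_j\wedge t).
$$
The frailty distribution enters through
$$
\phi_r(h,\theta)=\int_0^\infty w^re^{-hw}f(w;\theta)\,dw,\qquad
\psi_r=\frac{\phi_{r+1}}{\phi_r},\qquad
\eta_r=\frac{\phi_{r+2}}{\phi_r}-\psi_r^2 .
$$
We write $\psi(t)=\psi_{N(t)}(H(t),\theta)$ and
$\eta(t)=\eta_{N(t)}(H(t),\theta)$. These are the conditional mean and variance
of $W$ given the history up to time $t$. The likelihood score of a family and
its average are
$$
\xi(\zeta)=\partial_\gamma\Big\{\sum_j\delta_j\beta^TZ_j
+\log\phi_{N(\tau)}(H(\tau),\theta)\Big\},\qquad U_n(\zeta)=\Pn\xi(\zeta).
$$
Define also
$$
S_n(t,\zeta)=\Pn\{R(t)\psi(t-)\},\qquad
M(t,\zeta)=N(t)-\int_0^tR(u)\psi(u-)\,d\Lambda(u),\qquad \bar M=\Pn M .
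$$

For given $\gamma$, the GZH hazard estimator $\hL_\gamma$ is the step function
that starts at zero and jumps at the observed failure times
$\tau_1<\dots<\tau_d$ by
\begin{equation}\label{rec}
\Delta\hL_\gamma(\tau_k)=\Delta\bar N(\tau_k)/S_n(\tau_k,\gamma,\hL_\gamma).
\end{equation}
The right side involves only the earlier jumps. Note that (\ref{rec}) says
\begin{equation}\label{zero}
\bar M(t,\gamma,\hL_\gamma)=0\quad\mbox{for all }t.
\end{equation}
The estimator $\hat\gamma$ is a root of
$\hat U(\gamma)=U_n(\gamma,\hL_\gamma)$. We put
$\hat\zeta=(\hat\gamma,\hL_{\hat\gamma})$ and denote the Jacobian matrix of
$\hat U$ by $\hat\bD(\gamma)$.

\section{Large-Sample Study}
The variance estimator uses two more averages,
$$
q_n(u,\zeta)=-\Pn\,\partial_\gamma\{R(u)\psi(\tau)\},\qquad
K_n(u,t,\zeta)=\Pn\{R(u)R(t)\eta(t-)\}.
$$
With $S_n$, $q_n$ and $K_n$ evaluated at $\hat\zeta$, compute, for
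$k=d,d-1,\dots,1$,
\begin{equation}\label{back}
\hat\alpha(\tau_k)=\frac{q_n(\tau_k)+\sum_{l>k}K_n(\tau_k,\tau_l)\,
\hat\alpha(\tau_l)\,\Delta\hL_{\hat\gamma}(\tau_l)}{S_n(\tau_k)} .
\end{equation}
For each family let $\hat\xi=\xi(\hat\zeta)$ and
$\hat\mu=\int\hat\alpha\,dM(\cdot,\hat\zeta)$, and set
$$
\hat\bV=\Pn\hat\xi\hat\xi^T,\qquad
\hat\bG=\int\hat\alpha\hat\alpha^Td\bar N,\qquad
\hat\bC=\Pn(\hat\xi\hat\mu^T+\hat\mu\hat\xi^T).
$$
The assumptions are listed in Section 6.1, where $\cG$ is the compact parameter
set.

\head{Theorem.} {\it Under Assumptions 1--6 the following hold.}
\begin{description}
\item[A.] Almost surely, $\hL_\gamma(t)$ converges to a nonrandom limit
$\Lambda_\gamma(t)$, uniformly in $t\in[0,\tau]$ and $\gamma\in\cG$. Moreover
$\Lambda_{\gamma^\circ}=\Lambda^\circ$.
\item[B.] Almost surely, $\hat U(\gamma)\to\E\,\xi(\gamma,\Lambda_\gamma)$
uniformly in $\gamma\in\cG$.
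\item[C.] There is a fixed ball about $\gamma^\circ$ in which, almost surely,
$\hat U$ has exactly one root $\hat\gamma$ for all large $n$. This root tends
to $\gamma^\circ$ almost surely.
\item[D.] The vectors $n^{1/2}U_n(\zeta^\circ)$ and
$n^{1/2}\{\hat U(\gamma^\circ)-U_n(\zeta^\circ)\}$ have a joint mean-zero normal
limit. Let $\bV$ and $\bG$ be their limiting covariance matrices, $\bC$ the sum
of the two cross-covariance matrices, and $\bD$ the limit of
$\hat\bD(\gamma^\circ)$. Then $n^{1/2}(\hat\gamma-\gamma^\circ)$ is
asymptotically normal with mean zero and covariance matrix
$\Sigma=\bD^{-1}(\bV+\bG+\bC)(\bD^{-1})^T$.
\item[E.] Almost surely, $\hat\bD(\hat\gamma)$, $\hat\bV$, $\hat\bG$, $\hat\bC$
converge to $\bD$, $\bV$, $\bG$, $\bC$, and hence
$$
\hat\bD(\hat\gamma)^{-1}(\hat\bV+\hat\bG+\hat\bC)
\{\hat\bD(\hat\gamma)^{-1}\}^T\to\Sigma .
$$
\end{description}

These are the conclusions of Section 3 of GZH, with two amendments. First,
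$\hat\bD$ and $\hat\bV$ are exactly theirs, but in $\hat\bG$ and $\hat\bC$ the
weight (\ref{back}) replaces their product-integral weight. Second, we read
their invertibility condition on $\hat\bD(\gamma^\circ)$ as a condition on its
limit.

\section{Examples}
The two examples below show that the amendments are necessary. They play no
part in the proof.

{\it The weight.} The limit $\alpha$ of $\hat\alpha$ solves equation
(\ref{alpha}) of the Appendix, in which $S$ and $K$ are the expectations of
$S_n$ and $K_n$ at $\zeta^\circ$. Take families of size one, so that
$K(u,t)=K(t,t)$ for $u\le t$. Put
$Q=-\partial_\gamma\{e^{\beta^TZ}\psi(\tau)\}$ and
$\cP(t)=\exp\int_0^tK(u,u)S(u)^{-1}d\Lambda^\circ(u)$. Substitution in
(\ref{alpha}) shows that
$$
\alpha(u)=S(u)^{-1}\E\{QY(u)\cP(T)/\cP(u)\}.
$$
The function $\hat p$ in Section 7.4 of GZH tends to $\cP$, so their weight
tends instead to
$$
\alpha^*(u)=S(u)^{-1}\E\{QY(u)\cP(u)/\cP(T)\}.
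$$
Now take a gamma frailty with mean 1 and variance $\theta$, a nondegenerate
covariate $Z\in\{0,1\}$, and no censoring before $\tau$. The first component of
$Q$ is $-Ze^{\beta Z}(1+\theta\delta)/\{1+\theta H(\tau)\}^2$. Hence
$\alpha_1<\alpha_1^*<0$ on $(0,\tau)$, and the original formula underestimates
$\bG_{11}=\int\alpha_1^2\,d\E N$.

The error does not cancel against that in $\hat\bC$. At $\beta^\circ=0$ we have
$\cP=1+\theta^\circ\Lambda^\circ$, $\xi_1=\int(Z/\cP)\,dM$ and
$\alpha_1=-\E Z/\cP$. Thus $\xi_1+\int\alpha_1dM$ is uncorrelated with
$\int(\alpha_1^*-\alpha_1)\,dM$, and the use of $\alpha^*$ adds
$\int(\alpha_1^*-\alpha_1)^2d\E N>0$ to the first diagonal entry of
$\bV+\bG+\bC$. By continuity the discrepancy persists for small
$\beta^\circ\ne0$.

{\it Invertibility.} It is not enough that $\hat\bD(\gamma^\circ)$ be
invertible with probability tending to one. Take a model satisfying our
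assumptions in which $\bV+\bG+\bC$ and the $\beta$-block of $\bD$ are
invertible, and reparametrize it by $\theta=\theta^\circ+\vartheta^2$. At
$(\beta^\circ,0)$ the new Jacobian is block diagonal, with blocks
$\hat\bD_{\beta\beta}(\gamma^\circ)$ and $2\hat U_{p+1}(\gamma^\circ)$, so it is
invertible with probability tending to one. Yet on the event
$\hat\theta>\theta^\circ$, whose probability tends to $1/2$, both points
$(\hat\beta,\pm(\hat\theta-\theta^\circ)^{1/2})$ are roots, and they lie at a
distance of order $n^{-1/4}$ from the true value.

\section{Discussion}
GZH bound $\hL_\gamma$ by assuming that $f(w;\theta)$ behaves like a power of
$w$ at zero. This excludes the log-normal and inverse Gaussian densities, which
vanish faster than any power. Lemma 1 below uses instead the fact that the
fitted number of failures equals the observed number, and so applies to these
densities too. We also do not need a bounded baseline hazard, or a censoring
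distribution with finitely many atoms.

The weight (\ref{back}) is cheap to compute. Each summand of $K_n(u,t)$ is a
function of $u$ times a function of $t$, so one running sum per family
suffices. The backward pass (\ref{back}) then takes $O(nd)$ operations, like
the forward pass (\ref{rec}). As in GZH, the invertibility of $\bD$ is assumed
rather than derived from identifiability.

\section{Appendix: Asymptotic Theory}

\subsection{Assumptions and Background}
We assume the following.
\begin{enumerate}
\item The families are independent and identically distributed, have at most
$m$ members, and have bounded covariates.
\item Both $\tau$ and $\Lambda^\circ(\tau)$ are finite, and
$y=\Pr(T_j=\tau\mbox{ for some }j)>0$.
\item Given the covariates and frailty, censoring is independent and
noninformative. The frailty is independent of the covariates and family size.
\item The parameter $\gamma$ ranges over a compact set $\cG$ that has
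$\gamma^\circ$ as an interior point.
\item The frailty has a finite moment of order $m+2$, and $\phi_0,\dots,\phi_m$
are twice continuously differentiable in $(h,\theta)$ for $h\ge0$.
\item The limit $\bD$ of $\hat\bD(\gamma^\circ)$ is invertible. (The existence
of the limit is proved without this assumption.)
\end{enumerate}
Assumptions 1--4 and the moment condition are those of GZH. The smoothness in
Assumption 5 replaces their Assumption 9 and states what they use implicitly:
their formula for $\hat\bD$ is built from these derivatives, and their proof
requires its continuity. It holds for the gamma, log-normal and inverse
Gaussian families with positive variance, by differentiation under the integral
sign.

As in GZH, Assumption 3 enters through the standard intensity of the model
(Nielsen et al., 1992; Parner, 1998). No two failures coincide, and at
$\zeta^\circ$ the processes
$M_j(t)=N_j(t)-\int_0^tY_j(u)e^{\beta^TZ_j}\psi(u-)\,d\Lambda^\circ(u)$ are
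martingales for the observed history. The process
$\log\phi_{N(t)}(H(t),\theta)$ starts at zero and, when
$\Lambda=\Lambda^\circ$, has differential $\log\psi(t-)\,dN-\psi(t-)\,dH$.
Differentiating in $\gamma$ gives
$\xi(\zeta^\circ)=\sum_j\int\partial_\gamma\log\{e^{\beta^TZ_j}\psi(t-)\}\,dM_j$.
The integrands are bounded and predictable, so $\E\,\xi(\zeta^\circ)=0$.

Besides the ordinary strong law and central limit theorem, we quote two
textbook results.
\begin{itemize}
\item {\it Glivenko--Cantelli} (Pollard, 1984, Ch.~II). For independent and
identically distributed random vectors, empirical probabilities converge almost
surely to the true ones, uniformly over all rectangles (products of intervals).
\item {\it Rebolledo} (Andersen et al., 1993, Theorem II.5.1). Let $B_n$ be
square integrable martingales starting at zero, with jumps bounded by constants
tending to zero. If their predictable variations converge pointwise in
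probability to a continuous nonrandom function, then $B_n$ converges weakly in
$D[0,\tau]$ to a continuous Gaussian process.
\end{itemize}

\subsection{Technical Preliminaries}
The letter $c$ denotes a positive nonrandom constant that may change from line
to line. We write $\|g\|$ for the supremum norm, and $\bv{g}$ for $\|g\|$ plus
the total variation of $g$. The norm $\bv{\cdot}$ is submultiplicative. For
right-continuous $F$ of bounded variation, integration by parts gives
\begin{equation}\label{ibp}
\Big|\int g\,dF\Big|\le c\,\bv{g}\,\|F\| .
\end{equation}
Choose $\nu$ with $\nu^{-1}\le e^{\beta^TZ_j}\le\nu$ throughout $\cG$. Let
$y_n$ be the fraction of families with a member at risk at $\tau$, so that
$y_n\to y$ almost surely.

\head{Lemma 1:} There is a constant $L\ge\Lambda^\circ(\tau)$ such that, almost
surely, $\sup_{\gamma\in\cG}\hL_\gamma(\tau)\le L$ for all large $n$.

\head{Proof:} Being a variance, $\eta_r$ is nonnegative. Since
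$\eta_r=-\partial_h\psi_r=\psi_r(\psi_{r+1}-\psi_r)$, the function $\psi_r$
decreases in $h$ and increases in $r$. Also $\psi_0=-\partial_h\log\phi_0$.
Taking $\Lambda=\hL_\gamma$ and using (\ref{zero}), we get
$$
m\ge\bar N(\tau)=\Pn\sum_k\psi(\tau_k-)\Delta H(\tau_k)
\ge\Pn\int_0^{H(\tau)}\psi_0(h,\theta)\,dh
\ge-y_n\log\phi_0(\hL_\gamma(\tau)/\nu,\theta).
$$
Thus $\phi_0(\hL_\gamma(\tau)/\nu,\theta)\ge e^{-2m/y}$ once $y_n\ge y/2$. But
$\phi_0(h,\theta)\downarrow0$ as $h\to\infty$, uniformly in $\theta$ by Dini's
theorem. \hfill$\Box$

\medskip
Let $\cL$ be the convex set of nondecreasing right-continuous functions
$\Lambda:[0,\tau]\to[0,L]$ with $\Lambda(0)=0$. From now on $\zeta$ ranges over
$\cG\times\cL$, with distance $|\gamma'-\gamma|+\|\Lambda'-\Lambda\|$. Put
$\dot S_n=\partial_\gamma S_n$ and $\dot U_n=\partial_\gamma U_n$. Dropping the
subscript $n$ from an average denotes its expectation.

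\head{Lemma 2:} Let $\Pn g$ be any of $S_n,\dot S_n,K_n,q_n,U_n,\dot U_n$.
\begin{description}
\item[(a)] The summand $g$ is bounded, is of bounded variation in each time
argument, and is uniformly continuous in $\zeta$, all uniformly in the data and
the remaining arguments.
\item[(b)] Almost surely, $\sup_{u,t,\zeta}|\Pn g-\E g|\to0$ and
$\|\bar N-\E N\|\to0$.
\end{description}

\head{Proof:} Pad each family to size $m$ with members having
$T_j=\delta_j=0$ and $Z_j=0$, which changes nothing at positive times. We have
$$
N(t-)=\sum_j\delta_j\{1-Y_j(t)\},\qquad
H(t-)=\sum_je^{\beta^TZ_j}\{\Lambda(T_j)\wedge\Lambda(t-)\}.
$$
So $g$ is a fixed continuous function, on a compact set, of $\gamma$,
$\Lambda(t-)$ and the variables $Z_j,\delta_j,Y_j(u),Y_j(t),\Lambda(T_j)$,
$j\le m$. It is Lipschitz in $\Lambda(t-)$, because a summand involving $t$
vanishes unless $N(t-)<m$, and $\psi_r$ is twice continuously differentiable
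for $r<m$. As $\Lambda$ and the $Y_j$ are bounded and monotone, (a) follows.

For (b), fix $\eps>0$. Given $(u,t,\zeta)$, separate the values of the
$\delta_j$, cut each covariate axis into intervals of length $\rho$, and cut
each $T_j$ axis at $u$, at $t$, and wherever $\Lambda$ crosses a multiple of
$\rho$. For small $\rho$, depending only on $\eps$, the oscillation of $g$ on
each resulting rectangle is at most $\eps$. The number of rectangles is bounded
by some $J$ that also depends only on $\eps$. Hence
$$
|\Pn g-\E g|\le2\eps+cJ\sup_A|\Pn(A)-\Pr(A)|,
$$
where $A$ runs over all rectangles. The Glivenko--Cantelli theorem finishes the
proof, and applies to $\bar N$ directly. \hfill$\Box$

\medskip
Until Section 6.4 we fix a realization on which $y_n\to y$ and Lemmas 1 and 2
hold, and take $n$ large. The reasoning is then deterministic. Note that
$S_n\ge y_n\nu^{-1}\min_\theta\psi_0(m\nu L,\theta)\ge1/c$, and likewise
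$S\ge1/c$.

\head{Lemma 3:} Let $\Lambda\in\cL$, and let $s(u)$ and $\kappa(u,t)$ be
measurable, with $s\ge1/c_0$, $\bv{s}\le c_0$ and
$\sup_t\bv{\kappa(\cdot,t)}\le c_0$. For bounded measurable $g$, the equation
\begin{equation}\label{volt}
s(u)a(u)-\int I(u<t)\kappa(u,t)a(t)\,d\Lambda(t)=g(u),\qquad 0<u\le\tau,
\end{equation}
has a unique bounded solution $a$. It satisfies $\|a\|\le c\|g\|$ and
$\bv{a}\le c\bv{g}$, where $c$ depends only on $c_0$ and $L$.

\head{Proof:} Divide by $s$. The set $\{t_1<\dots<t_l\}$ has product
$\Lambda$-measure at most $L^l/l!$, so the $l$th power of the integral operator
has norm at most $(c_0^2L)^l/l!$. The Neumann series gives existence,
uniqueness and the first bound. Equation (\ref{volt}) then gives
$\bv{a}\le\bv{1/s}(\bv{g}+2c_0L\|a\|)$. \hfill$\Box$

\medskip
With all expectations evaluated at $\zeta^\circ$, define $\alpha$ and $\bD$ by
\begin{equation}\label{alpha}
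S(u)\alpha(u)-\int I(u<t)K(u,t)\alpha(t)\,d\Lambda^\circ(t)=q(u),\qquad
\bD=\dot U-\int\alpha\dot S^Td\Lambda^\circ .
\end{equation}
We will see in Claim C that this $\bD$ is the limit of $\hat\bD(\gamma^\circ)$.
The next lemma is the main step.

\head{Lemma 4:} For $\zeta=(\gamma,\Lambda)$ and $\zeta'=(\gamma',\Lambda')$ in
a fixed ball about $\zeta^\circ$, there are a matrix $\bD^*$ and a function $a$
with $\bv{a}\le c$ such that
\begin{equation}\label{key}
U_n(\zeta')-U_n(\zeta)=\bD^*(\gamma'-\gamma)
+\int a\,d\{\bar M(\cdot,\zeta)-\bar M(\cdot,\zeta')\}.
\end{equation}
For each $\eps>0$ there is a nonrandom $\rho>0$ such that, for all large $n$,
we have $\|a-\alpha\|+|\bD^*-\bD|\le\eps$ whenever $\zeta$ and $\zeta'$ are
within $\rho$ of $\zeta^\circ$.

\head{Proof:} Put $e=\gamma'-\gamma$ and $v=\Lambda'-\Lambda$. Let a star on
$\dot U_n,q_n,\dot S_n,K_n$ denote the average along the segment from $\zeta$
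to $\zeta'$. The derivative of $H(t)$ in the direction $v$ is $\int_0^tR\,dv$.
Integrating the derivatives of $U_n$ and $S_n$ along the segment therefore
gives
\begin{align}
U_n(\zeta')-U_n(\zeta)&=\dot U_n^*e+\int q_n^*\,dv,\label{dU}\\
S_n(t,\zeta')-S_n(t,\zeta)&=\dot S_n^*(t)^Te-\int I(u<t)K_n^*(u,t)\,dv(u).
\label{dS}
\end{align}
By the definition of $\bar M$,
\begin{equation}\label{dM}
d\{\bar M(t,\zeta)-\bar M(t,\zeta')\}
=S_n(t,\zeta')\,dv(t)+\{S_n(t,\zeta')-S_n(t,\zeta)\}\,d\Lambda(t).
\end{equation}
Let $a$ solve (\ref{volt}) with $s=S_n(\cdot,\zeta')$, $\kappa=K_n^*$ and
$g=q_n^*$. Lemmas 2(a) and 3 give $\bv{a}\le c$. Integrate $a$ against
(\ref{dM}), insert (\ref{dS}), and use Fubini's theorem. The coefficient of
$dv(u)$ is the left side of (\ref{volt}), so
$$
\int a\,d\{\bar M(\cdot,\zeta)-\bar M(\cdot,\zeta')\}
=\int q_n^*\,dv+\Big(\int a\dot S_n^{*T}d\Lambda\Big)e .
$$
Subtracting this from (\ref{dU}) proves (\ref{key}), with
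$\bD^*=\dot U_n^*-\int a\dot S_n^{*T}d\Lambda$.

The difference $a-\alpha$ solves the same equation as $a$, but with right side
$$
q_n^*(u)-S_n(u,\zeta')\alpha(u)+\int I(u<t)K_n^*(u,t)\alpha(t)\,d\Lambda(t).
$$
For small $\rho$ and large $n$, Lemma 2 lets us replace each average here by
its expectation at $\zeta^\circ$, with a uniformly small error. By (\ref{ibp}),
we may then replace $\Lambda$ by $\Lambda^\circ$ with an error of at most
$c\rho$. The result is zero by (\ref{alpha}), so $\|a-\alpha\|$ is small by
Lemma 3. Replacing $a$ by $\alpha$ in $\bD^*$ and making the same two
replacements shows that $|\bD^*-\bD|$ is small. \hfill$\Box$

\subsection{Consistency}

\head{Claim A:} $\sup_\gamma\|\hL_\gamma-\Lambda_\gamma\|\to0$ for a nonrandom
$\Lambda_\gamma$, and $\Lambda_\gamma\to\Lambda_{\gamma^\circ}=\Lambda^\circ$
uniformly as $\gamma\to\gamma^\circ$.

\head{Proof:} Put $\Xi_n(\zeta)(t)=\int_0^td\bar N/S_n(\cdot,\zeta)$ and
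$\Xi(\zeta)(t)=\int_0^td\E N/S(\cdot,\zeta)$. By (\ref{rec}),
$\hL_\gamma=\Xi_n(\gamma,\hL_\gamma)$. Since
$$
\Xi_n(\zeta)(t)-\Xi(\zeta)(t)=\int_0^t(S_n^{-1}-S^{-1})\,d\bar N
+\int_0^tS^{-1}\,d(\bar N-\E N),
$$
Lemma 2 and (\ref{ibp}) give $\eps_n=\sup_\zeta\|\Xi_n(\zeta)-\Xi(\zeta)\|\to0$.
By Lemma 2(a), $\Xi$ is continuous.

Take any $(\gamma,\Lambda)\in\cG\times\cL$. Let
$b=\|\Xi_n(\gamma,\Lambda)-\Lambda\|$,
$e_k=\sup_{t<\tau_k}|\hL_\gamma(t)-\Lambda(t)|$ for $k\le d$, and
$e_{d+1}=\|\hL_\gamma-\Lambda\|$. The quantity $1/S_n(\tau_l,\gamma,\Lambda)$
is a Lipschitz function of the restriction of $\Lambda$ to $[0,\tau_l)$, so
$e_k\le b+c\sum_{l<k}e_l\Delta\bar N(\tau_l)$. By induction,
$e_k\le b\prod_{l<k}\{1+c\Delta\bar N(\tau_l)\}\le b\exp(cm)$. That is,
\begin{equation}\label{stab}
\|\hL_\gamma-\Lambda\|\le c\,\|\Xi_n(\gamma,\Lambda)-\Lambda\| .
\end{equation}

Now take for $\Lambda$ the estimator based on $n'$ families. It equals
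$\Xi_{n'}(\gamma,\Lambda)$, so the right side of (\ref{stab}) is at most
$c(\eps_n+\eps_{n'})$. Hence $\hL_\gamma$ is a Cauchy sequence, uniformly in
$\gamma$. Its limit $\Lambda_\gamma\in\cL$ satisfies
$\Lambda_\gamma=\Xi(\gamma,\Lambda_\gamma)$ and, by (\ref{stab}),
$$
\|\Lambda_\gamma-\Lambda\|\le c\,\|\Xi(\gamma,\Lambda)-\Lambda\|
\quad\mbox{for all }\Lambda\in\cL .
$$
So $\Lambda_\gamma$ is the only fixed point of $\Xi(\gamma,\cdot)$ in $\cL$, and
is therefore nonrandom. Finally, $\E M(t,\zeta^\circ)=0$ gives
$\Xi(\zeta^\circ)=\Lambda^\circ$, and the rest of the claim follows on putting
$\Lambda=\Lambda^\circ$ in the last display. \hfill$\Box$

\head{Claim B:} $\hat U(\gamma)\to U(\gamma,\Lambda_\gamma)$ uniformly in
$\gamma$. In particular, $\hat U(\gamma^\circ)\to\E\,\xi(\zeta^\circ)=0$.

\head{Proof:} By Lemma 2, $U_n\to U$ uniformly and $U$ is uniformly continuous.
Apply Claim A. \hfill$\Box$

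\head{Claim C:} For large $n$, $\hat U$ has exactly one root $\hat\gamma$ in a
fixed ball about $\gamma^\circ$. Moreover $\hat\gamma\to\gamma^\circ$, and both
$\hat\bD(\gamma^\circ)$ and $\hat\bD(\hat\gamma)$ tend to $\bD$.

\head{Proof:} Apply Lemma 4 to $\zeta=(\gamma,\hL_\gamma)$ and
$\zeta'=(\gamma',\hL_{\gamma'})$. The integral in (\ref{key}) vanishes by
(\ref{zero}). In view of Claim A, for each $\eps>0$ there is a nonrandom closed
ball about $\gamma^\circ$ on which, for all large $n$,
\begin{equation}\label{strict}
|\hat U(\gamma')-\hat U(\gamma)-\bD(\gamma'-\gamma)|\le\eps|\gamma'-\gamma| .
\end{equation}
The function $\hat U$ is differentiable, being a finite composition of
differentiable maps. So $|\hat\bD(\gamma)-\bD|\le\eps$ inside the ball, and
$\hat\bD(\gamma_n)\to\bD$ whenever $\gamma_n\to\gamma^\circ$.

Take $\eps=1/(2|\bD^{-1}|)$. By (\ref{strict}), the map
$\gamma\mapsto\gamma-\bD^{-1}\hat U(\gamma)$ has Lipschitz constant $1/2$ on the
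ball. Since $\hat U(\gamma^\circ)\to0$, it maps the ball into itself for large
$n$. It thus has a unique fixed point $\hat\gamma$ there, and
$|\hat\gamma-\gamma^\circ|\le2|\bD^{-1}\hat U(\gamma^\circ)|\to0$.
\hfill$\Box$

\subsection{Asymptotic Normality}
In this section $\xi$, $M$ and $\bar M$ are evaluated at $\zeta^\circ$. Put
$\mu=\int\alpha\,dM$. The pairs $(\xi,\mu)$ of the $n$ families are
independent, identically distributed and bounded, with mean zero.

\step{Step I}
Let $\gamma_n$ be either $\gamma^\circ$ or $\hat\gamma$. Lemma 4 with
$\zeta=\zeta^\circ$ and $\zeta'=(\gamma_n,\hL_{\gamma_n})$, together with
(\ref{zero}), gives
\begin{equation}\label{lin}
\hat U(\gamma_n)=\Pn(\xi+\mu)+\bD_n^*(\gamma_n-\gamma^\circ)
+\int(a_n-\alpha)\,d\bar M .
\end{equation}
Here, almost surely, $\bD_n^*\to\bD$, $\|a_n-\alpha\|\to0$, and
$\bv{a_n-\alpha}\le c$ for large $n$. We show that the last term of
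(\ref{lin}) is $o_p(n^{-1/2})$.

The martingale $B_n=n^{1/2}\bar M$ has jumps of size $n^{-1/2}$ and predictable
variation $\int_0^tS_n(\cdot,\zeta^\circ)\,d\Lambda^\circ\to\E N(t)$. By
Rebolledo's theorem it converges weakly to a continuous process $B$. Let a
superscript $(k)$ denote linear interpolation between the points $l\tau/k$,
$l=0,\dots,k$. The total variation of $B_n^{(k)}$ is at most $2k\|B_n\|$, so by
(\ref{ibp}),
$$
\Big|\int(a_n-\alpha)\,dB_n\Big|
\le c\,\|B_n-B_n^{(k)}\|+2k\,\|B_n\|\,\|a_n-\alpha\| .
$$
This bound holds path by path, so $a_n$ need not be predictable. For fixed $k$
the second term is $o_p(1)$, and the first converges in law to
$c\|B-B^{(k)}\|$. The latter tends to zero as $k\to\infty$, because $B$ is
continuous. Hence the left side is $o_p(1)$.

\step{Step II}
The two choices of $\gamma_n$ in (\ref{lin}) now give
$$
\hat U(\gamma^\circ)-U_n(\zeta^\circ)=\Pn\mu+o_p(n^{-1/2}),\qquad
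\bD_n^*(\hat\gamma-\gamma^\circ)=-\Pn(\xi+\mu)+o_p(n^{-1/2}).
$$
Part D follows from the central limit theorem, with
$$
\bV=\E\,\xi\xi^T,\qquad
\bG=\E\,\mu\mu^T=\int\alpha\alpha^Td\E N,\qquad
\bC=\E(\xi\mu^T+\mu\xi^T).
$$
The second expression for $\bG$ is the martingale isometry.

\step{Step III}
All limits in this step are almost sure. Apply Lemma 4 with
$\zeta=\zeta'=\hat\zeta$. At the failure times, the equation defining $a$ is
then (\ref{back}). So $\hat\alpha$ extends to a function on $(0,\tau]$ with
$\|\hat\alpha-\alpha\|\to0$. Writing $\sigma(t,\zeta)=R(t)\psi(t-)$, we have
$$
\hat\mu-\mu=\int(\hat\alpha-\alpha)\,dN
-\int\{\hat\alpha\sigma(\cdot,\hat\zeta)-\alpha\sigma(\cdot,\zeta^\circ)\}\,
d\hL_{\hat\gamma}
-\int\alpha\sigma(\cdot,\zeta^\circ)\,d(\hL_{\hat\gamma}-\Lambda^\circ).
$$
By Claims A and C, Lemma 2(a) and (\ref{ibp}), this tends to zero uniformly
over the families, and so does $\hat\xi-\xi$. In $\hat\bV$, $\hat\bG$ and
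$\hat\bC$ we may therefore replace $\hat\xi,\hat\mu,\hat\alpha$ by
$\xi,\mu,\alpha$, and the strong law gives the limits $\bV$, $\bG$ and $\bC$.
Together with Claim C this proves Part E and completes the proof of the
theorem. \hfill$\Box$

\section{References}
\begin{description}
\item {\sc Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N.} (1993).
{\em Statistical Models Based on Counting Processes}. New York: Springer.
\item {\sc Bagdonavi\v{c}ius, V. and Nikulin, M.} (1999). Generalized
proportional hazards model based on modified partial likelihood. {\em Lifetime
Data Anal.} {\bf 5}, 329-350.
\item {\sc Bickel, P. J., Klaassen, C. A. J., Ritov, Y. and Wellner, J. A.}
(1993). {\em Efficient and Adaptive Estimation for Semiparametric Models}.
Baltimore: Johns Hopkins University Press.
\item {\sc Dabrowska, D. M.} (2006). Estimation in a class of semiparametric
transformation models. {\em IMS Lecture Notes Monogr. Ser.} {\bf 49}, 131-169.
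arXiv:math/0511506.
\item {\sc Foutz, R. V.} (1977). On the unique consistent solution to the
likelihood equations. {\em J. Amer. Statist. Ass.} {\bf 72}, 147-148.
\item {\sc Gill, R. D.} (1989). Non- and semi-parametric maximum likelihood
estimators and the von Mises method (Part 1). {\em Scand. J. Statist.}
{\bf 16}, 97-128.
\item {\sc Gill, R. D. and Johansen, S.} (1990). A survey of
product-integration with a view toward application in survival analysis.
{\em Ann. Statist.} {\bf 18}, 1501-1555.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2005). Prospective survival
analysis with a general semiparametric shared frailty model - a pseudo full
likelihood approach. arXiv:math/0505387.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2006). Prospective survival
analysis with a general semiparametric shared frailty model: a pseudo full
likelihood approach. {\em Biometrika} {\bf 93}, 735-741.
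\item {\sc Monaco, J. V., Gorfine, M. and Hsu, L.} (2018). General
semiparametric shared frailty model: estimation and simulation with
frailtySurv. {\em J. Statist. Software} {\bf 86}(4). arXiv:1702.06407.
\item {\sc Murphy, S. A.} (1994). Consistency in a proportional hazards model
incorporating a random effect. {\em Ann. Statist.} {\bf 22}, 712-731.
\item {\sc Murphy, S. A.} (1995). Asymptotic theory for the frailty model.
{\em Ann. Statist.} {\bf 23}, 182-198.
\item {\sc Nielsen, G. G., Gill, R. D., Andersen, P. K. and S{\o}rensen,
T. I. A.} (1992). A counting process approach to maximum likelihood estimation
in frailty models. {\em Scand. J. Statist.} {\bf 19}, 25-43.
\item {\sc Parner, E.} (1998). Asymptotic theory for the correlated
gamma-frailty model. {\em Ann. Statist.} {\bf 26}, 183-214.
\item {\sc Pollard, D.} (1984). {\em Convergence of Stochastic Processes}. New
York: Springer.
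\item {\sc Zeng, D. and Lin, D. Y.} (2010). A general asymptotic theory for
maximum likelihood estimation in semiparametric regression models with censored
data. {\em Statist. Sinica} {\bf 20}, 871-910.
\item {\sc Zucker, D. M.} (2005). A pseudo-partial likelihood method for
semiparametric survival regression with covariate errors. {\em J. Amer.
Statist. Ass.} {\bf 100}, 1264-1277.
\item {\sc Zucker, D. M., Gorfine, M. and Hsu, L.} (2008). Pseudo-full
likelihood estimation for prospective survival analysis with a general
semiparametric shared frailty model: asymptotic theory. {\em J. Statist. Plann.
Inference} {\bf 138}, 1998-2016. arXiv:math/0602253.
\end{description}

\end{document}
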